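\documentclass{article}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qed}{\rule{1mm}{3mm}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\rng}{{\rm rng}}
\newcommand{\tv}[1]{[\![#1]\!]}
\newenvironment{proof}{\par\smallskip\noindent{\bf Proof:}}{~\qed\par\medskip}

\begin{document}

\title{A Short Proof of the Failure of BD-$\N$ in a Topological Model of Dependent Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lubarsky showed that the topological model over the bounded sequences of natural numbers satisfies Dependent Choice, and that the range of its generic is a counter-example to BD-$\N$. We prove this theorem without fusion. Pseudo-boundedness follows from one finite subcover argument and a pointwise minimum, and Dependent Choice from making a countable clopen cover disjoint.
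\\ {\bf keywords:} BD-$\N$, compactness, Dependent Choice, topological models
\\ {\bf AMS 2020 MSC:} 03F60, 03C90, 03E70
\end{abstract}

\section{Introduction}

A few principles of analysis are accepted by classical mathematicians, intuitionists and Russian constructivists alike, and still cannot be proved in the intuitionistic set theory IZF. One of them is BD-$\N$, which Ishihara \cite{I92} isolated while studying when sequential continuity implies continuity. (For its place among related principles, see \cite{D}.)

Call $A \subseteq \N$ {\bf pseudo-bounded} if $a_n/n \rightarrow 0$ for every sequence $(a_n)$ in $A$, and {\bf countable} if it is the range of a function on $\N$. Then BD-$\N$ says that a set with both properties is bounded.

The principle was first seen to fail in realizability models \cite{BISV, Li}. Lubarsky \cite{L} then gave a topological model in which the counter-example is simply the range of a generic bounded sequence, and in which Dependent Choice (DC) holds as well. That is the main theorem of \cite{L}, and our purpose is to prove it again, for the same space and the same generic.

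The original proof has six lemmas \cite[2.2--2.7]{L}. An argument about paths through a finitely branching tree shrinks a condition without changing its stem. This is strengthened so as to preserve a longer part of the condition, and the strengthened version is iterated in a fusion sequence. All three steps are carried out once for pseudo-boundedness and once more for DC. Lubarsky and Diener \cite{LD}, in their later work on this model, quote DC from \cite{L} and continue with the same method. We know of no other proof.

The proof below never builds a descending sequence of conditions. For pseudo-boundedness, each entry $a_n$ is handled on its own, by confining the generic beneath a function $g_n$. Since $g_n$ can be taken large everywhere when $n$ is large, the pointwise minimum of the $g_n$ is unbounded, and it handles all the entries together. For DC, no shrinking is needed at all: an open set that forces an existential statement already forces an instance of it.

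Several ingredients come from earlier work. Lemma \ref{tube}, a variant of the tube lemma of general topology, expresses the compactness behind \cite[Lemma 2.2]{L}, where Lubarsky notes that the Fan Theorem suffices. The description of the topology by initial segments and upper bounds, and its zero-dimensionality, are credited in \cite{L} to the referee. Obtaining choice principles from disjoint refinements is a standard method for the model over Baire space \cite{M}; see \cite[Section 3.3]{BS}, where it is noted to apply to other spaces with such refinements. The gluing of terms is the usual one from forcing, and occurs in \cite{L} too. What we add is the pointwise minimum in place of fusion, and the observation that the standard method for choice applies to this space.

The meta-theory is ZFC. Apart from the compactness of $\{0,\dots,n\}^\omega$, we assume only the general facts about topological models recalled below.

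\section{The topological model for $\neg$BD-$\N$}

Let $T$ be the set of bounded functions from $\omega$ to $\omega$. Functions are compared pointwise, with numbers standing for constant functions. A {\bf gauge} is a non-decreasing, unbounded $g : \omega \rightarrow \omega$. The basic open sets of $T$ are
\[ [s,g] = \{ f \in T \mid f \mbox{ extends } s \mbox{ and } f \leq g \}, \]
for $s$ a finite sequence and $g$ a gauge. When $s$ is empty we write $[g]$.\footnote{This is the basis of \cite{L}. The condition given there by a sequence $g_p$ and a stem $m$ is $[g_p \upharpoonright m,\, g]$, where $g(i) = g_p(\max(i,m))$. Conversely, a non-empty $[s,g]$ is the condition with stem $|s|$ whose sequence is $s$ followed by $g(|s|), g(|s|+1), \dots$.} The space $T$ is the union of the sets $K_n = \{0,\dots,n\}^\omega$. We need two observations.

\begin{itemize}
\item[(a)] {\em Basic open sets are closed.} If $f \notin [s,g]$, then some finite initial segment $t$ of $f$ has no extension in $[s,g]$, and the extensions of $t$ in $T$ form the open set $\bigcup_{g'} [t,g']$.

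\item[(b)] {\em Each $K_n$ is compact, and there are only countably many sets $p \cap K_n$ with $p$ basic.} Given $[s,g]$, take $L \geq |s|$ with $g(L) \geq n$. Whether a point of $K_n$ lies in $[s,g]$ depends only on its first $L$ values. This gives the countability, and shows that $K_n$ carries its usual product topology.
\end{itemize}

We work in the full topological model over $T$ \cite{G1, G2}. A term is a set of pairs $\langle \tau, r \rangle$, with $\tau$ a term and $r$ open. Each sentence $\phi$, with terms as parameters, has an open truth value $\tv{\phi}$, and an open set $U$ forces $\phi$, written $U \Vdash \phi$, if $U \subseteq \tv{\phi}$. The connectives are the Heyting operations on open sets, $\exists$ is union, and $\forall$ is the interior of the intersection. The value $\tv{\rho \in \sigma}$ is the union of the sets $r \cap \tv{\rho = \tau}$ for $\langle \tau, r \rangle \in \sigma$. Also, $U \Vdash \sigma = \sigma'$ iff $U \cap r \Vdash \tau \in \sigma'$ for all $\langle \tau, r \rangle \in \sigma$, and likewise with $\sigma$ and $\sigma'$ exchanged. Over any space, this semantics validates intuitionistic logic and IZF. Quantifiers over $\N$ can be evaluated using the canonical terms for the $n \in \omega$, which we also write as $n$, and which have their usual arithmetic.

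The generic $G$ is the term for a subset of $\N \times \N$ given by
\[ \tv{G(i) = x} = \{ f \in T \mid f(i) = x \}. \]

\begin{theorem}[Lubarsky]
$T$ forces that $\rng(G)$ is countable, pseudo-bounded, and not bounded. Moreover, $T$ forces DC.
\end{theorem}

We take DC to be the following schema, for arbitrary formulas $\theta$ and $\phi$ with parameters: if $\theta(x_0)$ and
\begin{equation} \label{serial}
\forall x \, \big( \theta(x) \rightarrow \exists y \, (\theta(y) \wedge \phi(x,y)) \big),
\end{equation}
then there is a sequence $(x_n)$ starting at $x_0$ such that $\theta(x_n)$ and $\phi(x_n, x_{n+1})$ for all $n$. This covers choices from a set as well as from the whole universe.

\begin{proof}
For each $i$, the sets $\tv{G(i) = x}$ partition $T$. So $G$ is forced to be a function from $\N$ to $\N$, and its range to be countable.

Suppose a non-empty $[s,g]$ forced $B \in \omega$ to bound $\rng(G)$. Pick $f \in [s,g]$ and $i \geq |s|$ with $g(i) > B$. Changing $f(i)$ to $B+1$ gives a point of $[s,g] \cap \tv{G(i) = B+1}$, which is impossible. So ``$\rng(G)$ is bounded'' has empty truth value, and $T$ forces its negation.

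Pseudo-boundedness rests on the next lemma.

\begin{lemma} \label{tube}
If $U \supseteq K_n$ is open, then $[g] \subseteq U$ for some gauge $g \geq n$.
\end{lemma}

\begin{proof}
By (b), finitely many basic sets $[s_j, g_j] \subseteq U$ cover $K_n$. Choose $L$ with $L \geq |s_j|$ and $g_j(L) \geq n$ for all $j$. Let $g(i) = n$ for $i < L$, and $g(i) = \min_j g_j(i)$ for $i \geq L$. Then $g$ is a gauge and $g \geq n$. Given $h \in [g]$, the truncation $\min(h,n)$ lies in $K_n$, and hence in some $[s_j, g_j]$. So does $h$, because below $L$ it equals its truncation, and from $L$ on we have $h \leq g \leq g_j$.
\end{proof}

\begin{lemma} \label{pseudo}
$T$ forces $\rng(G)$ to be pseudo-bounded.
\end{lemma}

\begin{proof}
Let a basic set $p$ force that $(a_n)$ is a sequence in $\rng(G)$. Given $f \in p$ and $k \geq 1$, we need an $N$ and a neighborhood of $f$ forcing $a_n \leq b_n$ for all $n \geq N$, where $b_n = \lfloor n/k \rfloor$.

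Every $h \in p$ lies in $\tv{a_n = G(i)}$ for some $i$, and so in $\tv{a_n = h(i)}$. Hence
\[ K_{b_n} \subseteq (T \setminus p) \cup \tv{a_n \leq b_n}. \]
The right side is open by (a), so Lemma \ref{tube} gives a gauge $g_n \geq b_n$ with $p \cap [g_n] \Vdash a_n \leq b_n$. Put
\[ N = k \cdot \max f, \qquad g(i) = \min_{n \geq N} g_n(i). \]
The function $g$ is non-decreasing. It is also unbounded: given $c$, each $g_n$ with $n \geq kc$ is at least $c$ everywhere, and each of the finitely many others is at least $c$ from some point on. Finally, $g \geq b_N \geq f$. So $p \cap [g]$ is a neighborhood of $f$. For every $n \geq N$ it is contained in $p \cap [g_n]$, and so forces $a_n \leq b_n$.
\end{proof}

It remains to prove DC.

\begin{lemma} \label{witness}
If $U \Vdash \exists y \, \psi(y)$, then $U \Vdash \psi(\sigma)$ for some term $\sigma$.
\end{lemma}

\begin{proof}
The set $U$ is covered by basic sets each of which forces an instance of $\psi$. By (b), countably many of these cover $U \cap K_n$, and so countably many cover $U$. List them as $p_0, p_1, \dots$, allowing repetitions, with $p_j \Vdash \psi(\sigma_j)$. The sets $q_j = p_j \setminus \bigcup_{i<j} p_i$ are disjoint, cover $U$, and are open by (a). Let
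\[ \sigma = \{ \langle \tau, r \cap q_j \rangle \mid j \in \omega, \ \langle \tau, r \rangle \in \sigma_j \}. \]
Within $q_j$, the entries coming from $\sigma_j$ are unchanged and all others vanish, so $q_j \Vdash \sigma = \sigma_j$. Thus every $q_j$ forces $\psi(\sigma)$, and therefore so does $U$.
\end{proof}

Now let $U$ force $\theta(\sigma_0)$ and (\ref{serial}). By Lemma \ref{witness}, we can recursively choose terms $\sigma_{n+1}$, each of least possible rank, with
\[ U \Vdash \theta(\sigma_{n+1}) \wedge \phi(\sigma_n, \sigma_{n+1}). \]
Let $\pi_n$ be the canonical term for the ordered pair of $n$ and $\sigma_n$. The term $\{ \langle \pi_n, T \rangle \mid n \in \omega \}$ is forced to be a function on $\N$ with value $\sigma_n$ at $n$, so $U$ forces it to be the required sequence. This establishes DC, and with it the theorem.
\end{proof}

\section{Questions}

Three consequences of BD-$\N$ are known to survive in this model: anti-Specker spaces are closed under products \cite{L}, the Riemann Permutation Theorem holds, and partially Cauchy sequences are Cauchy \cite{LD}. Each proof first obtains a bound over each $K_n$ and then passes to an open set, much as Lemma \ref{pseudo} does. Is there one preservation theorem, for a syntactically described class of statements, that yields all three?

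The choice of a countable subcover in Lemma \ref{witness} uses classical logic. Can the argument be arranged, at about the same length, in a constructive meta-theory with the Fan Theorem and DC?

\end{document}
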